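# The $t^{-m}$ tail of one-dimensional waves from a Wronskian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Costin and Huang on the sharp decay of one-dimensional waves in an inverse power potential. The proof uses no logarithmic expansions and no derivatives in the spectral parameter. It allows any real exponent $m>2$, needs no smoothness of the potential, and gives the leading coefficient in closed form.

## 1. The theorem and its background

Let $A=-\partial_x^2+V$ on $L^2(\mathbb R)$. We assume:

* **(H1)** $V$ is real, measurable and bounded, and $V(x)=c_\pm|x|^{-m}$ for large $\pm x$, where $m>2$.
* **(H2)** $A$ has no bound states and no zero energy resonance. Thus $A\ge0$, and $\varphi''=V\varphi$ has no nonzero bounded solution.

Write $[f,g]=fg'-f'g$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Implied constants depend only on $V$.

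Let $\varphi_\pm$ be the solutions of $\varphi''=V\varphi$ that tend to $1$ at $\pm\infty$; they are constructed in Lemma 1. By (H2), $W_0=[\varphi_+,\varphi_-]\neq0$. Put
$$
L(x,y)=-\frac{2^{m-1}}{W_0^2}\Big(c_+\varphi_-(x)\varphi_-(y)+c_-\varphi_+(x)\varphi_+(y)\Big).
$$

**Theorem.** *Assume (H1) and (H2). Let $\psi_0,\psi_1\in L^2$ be such that the norms on the right below are finite. Set*
$$
\hat r_1(x)=\int L(x,y)\psi_1(y)\,dy,\qquad \hat r_0(x)=-m\int L(x,y)\psi_0(y)\,dy .
$$
*Then, for all $x\in\mathbb R$ and $t\ge0$,*
$$
\frac{\sin(t\sqrt A)}{\sqrt A}\psi_1(x)=\frac{\hat r_1(x)+R_1(x,t)}{\langle t\rangle^{m}},\qquad
\cos(t\sqrt A)\psi_0(x)=\frac{\hat r_0(x)+R_0(x,t)}{\langle t\rangle^{m+1}},
$$
*where*
$$
\begin{aligned}
|\hat r_j(x)|&\lesssim\langle x\rangle\,\|\langle y\rangle\psi_j\|_1,\\
|R_1(x,t)|&\lesssim\langle x\rangle^{m+2}\|\langle y\rangle^{m+2}\psi_1\|_1,\\
|R_0(x,t)|&\lesssim\langle x\rangle^{m+3}\big(\|\langle y\rangle^{m+3}\psi_0\|_1+\|\langle y\rangle^{m+3}\psi_0'\|_1\big),
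\end{aligned}
$$
*and $R_j(x,t)\to0$ as $t\to\infty$, locally uniformly in $x$. If $(c_+,c_-)\ne(0,0)$, then for each $x$ we have $\hat r_j(x)\neq0$ for all data outside a closed hyperplane.*

This contains Theorem 1 of Costin and Huang [1], where $m\ge3$ is an integer, $V$ is $m+2$ times differentiable, and the bound on $\hat r_j$ has quadratic weights. Their genericity claim tacitly assumes $(c_+,c_-)\neq(0,0)$. Their bounds on $R_j$ are printed with $\leqslant$ but proved with $\lesssim$, and a constant is necessary (Remark 1).

### Previous results

Ching, Leung, Suen and Young [2] derived power law tails nonrigorously from a branch cut of the Green function, following Leaver's work on black holes [3]. Donninger and Schlag [4] proved weighted $t^{-m}$ upper bounds for potentials asymptotic to an inverse power, with $2<m\le4$.

Costin and Huang [1] proved the sharp asymptotics. They apply a second Laplace transform, in $x$, and expand the Jost solutions in powers and logarithms of the spectral parameter. They then show that the most singular terms cancel, and estimate up to $m+1$ derivatives of the remainders.

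Later work obtains sharp tails in much more general geometric settings in three or more space dimensions, using microlocal resolvent analysis (Hintz [5]) or physical space methods (Angelopoulos, Aretakis and Gajic [6]; Luk and Oh [7]). These are long arguments aimed at different statements. I know of no earlier short proof of the theorem above, although I am quoting the literature from memory.

### What is new

The main contribution is the proof, which rests on three observations.

1. One contraction argument constructs the Jost solutions in a closed half-plane that contains the branch point and the cut.
2. The jump of the Green function across the cut is given exactly by two conserved fluxes. At spectral parameter $-s$, a flux can be evaluated at $|x|=1/s$, where the first Born approximation suffices. The singular terms that must be cancelled in [1] never appear.
3. The contour has to be moved only when $|x|,|y|\le\varepsilon t$. Elsewhere the weights absorb a rough energy bound.

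The branch cut picture comes from [2, 3]. Rotating the integration ray to continue Jost solutions is classical in potential scattering [8], and the contour shift is the usual one for compactly supported potentials [9]. No result of these works is used. We need only textbook facts about linear ODEs, self-adjoint operators, Cauchy's theorem and Laplace inversion.

## 2. Jost solutions

Consider
$$
f''=(V+z^2)f,\qquad \operatorname{Im}z\ge0. \tag{1}
$$
If $z^2$ is real, then $\bar f$ is also a solution. The *flux* $\operatorname{Im}(\bar ff')=[\bar f,f]/2i$ is then independent of $x$.

**Lemma 1.** *Equation (1) has solutions $f_\pm(x,z)$ such that $f_\pm$ and $f_\pm'$ are jointly continuous for $x\in\mathbb R$, $\operatorname{Im}z\geq0$, are holomorphic in $\operatorname{Im}z>0$, and have the following properties.*

**(a)** *As $x\to\pm\infty$, $e^{\pm zx}f_\pm\to1$ and $e^{\pm zx}f_\pm'\to\mp z$. For $z\ge0$ the functions $f_\pm$ are real, and $f_\pm(\cdot,0)=\varphi_\pm$.*

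**(b)** *If $\sigma=|\operatorname{Re}z|\le1$, then $g_\pm=f_\pm-e^{\mp zx}$ satisfies*
$$
\langle z\rangle|g_\pm|+|g_\pm'|\lesssim\langle x\rangle e^{\sigma|x|}\qquad(x\in\mathbb R).
$$

**(c)** *At $z=-s$, the outward fluxes $J_\pm(s)=\pm\operatorname{Im}(\overline{f_\pm}f_\pm')$ satisfy*
$$
J_\pm(s)=\frac{\pi c_\pm}{\Gamma(m)}(2s)^{m-1}+O(s^{2m-3})\qquad(s\downarrow0).
$$

*Proof.* By the reflection $x\mapsto-x$, it suffices to treat $f_+$.

**Construction and (a).** Choose $a\ge1$ with $V(x)=c_+x^{-m}$ for $x>a$. Let $v(\xi)=c_+\xi^{-m}$, with the principal branch, on
$$Q=\{\xi:\operatorname{Re}\xi>a,\ \operatorname{Im}\xi<1\}.$$
For $\xi\in Q$ and $r\ge0$ we have $\xi-ir\in Q$ and $|\xi-ir|\ge(\operatorname{Re}\xi+r)/3$. Hence, with $C$ independent of $a$,
$$
\int_0^\infty r^l|v(\xi-ir)|\,dr\le C(\operatorname{Re}\xi)^{l+1-m},\qquad l=0,1. \tag{2}
$$
Consider the equation
$$
h(\xi)=1-\int_0^\infty\kappa(r,z)\,(vh)(\xi-ir)\,dr,\qquad \kappa(r,z)=\int_0^re^{2iz\rho}\,d\rho. \tag{3}
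$$
For $\operatorname{Im}z\ge0$ we have $|\kappa|\le\min(r,1/|z|)$. By (2), we can fix $a$ so large that the integral operator has norm at most $1/2$ in the supremum norm on $Q$, for all these $z$.

The Neumann series then converges uniformly in $(\xi,z)$. Its sum $h$ is jointly continuous, holomorphic in $\xi$, and holomorphic in $z$ for $\operatorname{Im}z>0$. It satisfies $|h|\le2$, and so
$$
|h(\xi)-1|\lesssim\min\big((\operatorname{Re}\xi)^{2-m},|z|^{-1}\big). \tag{4}
$$
By Cauchy's estimates we may differentiate (3) under the integral. On functions of $\xi-ir$ we have $\partial_\xi=i\partial_r$, so integration by parts gives, successively,
$$
h'(\xi)=i\int_0^\infty e^{2izr}(vh)(\xi-ir)\,dr,\qquad h''=vh+2zh'. \tag{5}
$$
In particular, $|h'(\xi)|\lesssim(\operatorname{Re}\xi)^{1-m}$.

Thus $f_+=e^{-zx}h(x)$ solves (1) for $x>a$ and has the limits in (a). Extend it to $\mathbb R$ by solving (1) from $b=a+1$. This preserves continuity and holomorphy in $z$.

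For $z\ge0$, the independent solution $f_+\int^xf_+^{-2}$, defined for large $x$, is unbounded. So $f_+$ is the only solution with $e^{zx}f\to1$, and it is therefore real.

**(b).** Write $g=g_+$. For $x\ge b$ the bound follows from (4) and (5). For $x\le b$, variation of constants gives
$$
g(x)=g(b)\cosh z(b-x)-g'(b)\frac{\sinh z(b-x)}z+\int_x^b\frac{\sinh z(y-x)}z\,V(y)\big(e^{-zy}+g(y)\big)dy. \tag{6}
$$
For $r\ge0$, both $|\cosh zr|$ and $|\sinh zr|$ are at most $e^{\sigma r}$, and $\langle z\rangle|z^{-1}\sinh zr|\le(1+r)e^{\sigma r}$. Therefore
$$
\phi(x)=\frac{\langle z\rangle|g(x)|}{(1+b-x)e^{\sigma(b-x)}}
\quad\text{satisfies}\quad
\phi(x)\le C+\int_x^b(1+b-y)|V(y)|\phi(y)\,dy .
$$
Since $\int\langle y\rangle|V|<\infty$, Gronwall's inequality gives $\phi\lesssim1$. Differentiating (6) then gives $|g'(x)|\lesssim e^{\sigma(b-x)}$.

**(c).** For $x>a$ we have $J_+(s)=e^{2sx}\operatorname{Im}(\bar hh')$. Evaluate this at $x=1/s$. By (4), $h=1+O(s^{m-2})$ on the whole ray $x-ir$. By (2), the integral of $|v|$ over this ray is $O(s^{m-1})$. So (5) gives
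$$
J_+(s)=c_+\operatorname{Re}\int_0^\infty\frac{e^{2s(x-ir)}}{(x-ir)^m}\,dr+O(s^{2m-3}).
$$
By conjugation symmetry, the real part equals
$$
\frac1{2i}\int_{x-i\infty}^{x+i\infty}e^{2s\xi}\xi^{-m}\,d\xi=\pi\frac{(2s)^{m-1}}{\Gamma(m)}.
$$
The last equality is Laplace inversion for $\int_0^\infty e^{-\xi\tau}\tau^{m-1}d\tau=\Gamma(m)\xi^{-m}$. ∎

## 3. The Green function and its jump

Let $W(z)=[f_+,f_-]$. Lemma 1(b) at $x=0$ gives
$$
W(z)=2z+O(1)\qquad(|\operatorname{Re}z|\le1,\ \operatorname{Im}z\ge0). \tag{7}
$$
Moreover, $W$ has no zero with $\operatorname{Re}z\ge0$:

* If $\operatorname{Re}z>0$, a zero would give an eigenvalue $-z^2\notin[0,\infty)$ of $A$.
* If $z=i\tau$ with $\tau>0$, then $\operatorname{Im}(\overline{f_\pm}f_\pm')=\mp\tau$ by Lemma 1(a). Solutions with fluxes of opposite sign are not proportional.
* At $z=0$ we have $W(0)=W_0\ne0$.

By (7), the zeros of $W$ with $|\operatorname{Re}z|\le1$ form a compact set. We can therefore fix $\delta\in(0,1)$ such that
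$$
|W(z)|\gtrsim\langle z\rangle\quad\text{on}\quad\Sigma=\{-\delta\le\operatorname{Re}z\le1,\ \operatorname{Im}z\ge0\}. \tag{8}
$$
For $z\in\Sigma$ define
$$
G(x,y,z)=\frac{f_+(\max(x,y),z)\,f_-(\min(x,y),z)}{W(z)} .
$$
As a function of $x$ or of $y$, it solves (1) off the diagonal, and its derivative jumps by $-1$ at the diagonal. For $\operatorname{Re}z>0$ it is the kernel of $(A+z^2)^{-1}$, because $f_\pm$ decays at $\pm\infty$.

**Lemma 2.** *For $0<s\le\delta$, define $M$ by $-\pi^{-1}\operatorname{Im}G(x,y,-s)=s^{m-1}M(x,y,s)$. Then*
$$
|M(x,y,s)|\lesssim\langle x\rangle\langle y\rangle e^{s(|x|+|y|)},\qquad \lim_{s\downarrow0}M(x,y,s)=\frac{L(x,y)}{\Gamma(m)},
$$
*and the limit is locally uniform in $(x,y)$.*

*Proof.* Put $p(\eta)=G(\eta,x,-s)$ and $q(\eta)=\overline{G(\eta,y,-s)}$. Their Wronskian $[q,p]$ is piecewise constant. It jumps by $-\overline{G(x,y,-s)}$ at $\eta=x$ and by $G(x,y,-s)$ at $\eta=y$. The sum of these jumps equals its value near $+\infty$ minus its value near $-\infty$. Dividing by $2i$, we obtain
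$$
\operatorname{Im}G(x,y,-s)=\frac{J_+(s)f_-(x)\overline{f_-(y)}+J_-(s)f_+(x)\overline{f_+(y)}}{|W(-s)|^2},
$$
with $f_\pm$ evaluated at $z=-s$.

By Lemma 1(c) and continuity, $s^{1-m}J_\pm(s)$ is bounded on $(0,\delta]$ and tends to $\pi 2^{m-1}c_\pm/\Gamma(m)$. The bound on $M$ now follows from Lemma 1(b) and (8). The limit follows from the continuity of $f_\pm$ and $W$ at $z=0$. ∎

## 4. Two estimates for the wave

We treat both propagators together. Let $S(t)=\sin(t\sqrt A)/\sqrt A$. Take $k=0$ for the sine and $k=1$ for the cosine, and write
$$
u(t)=\partial_t^kS(t)\psi,\qquad n=m+k,\qquad N_p(\psi)=\int\langle y\rangle^p\big(|\psi|+k|\psi'|\big)dy .
$$
The term with $\psi'$ is absent when $k=0$. In this section $\psi\in L^2$ and $N_0(\psi)<\infty$. The free wave with the same data is
$$
u^0(t,x)=\tfrac12\int_{x-t}^{x+t}\psi\quad(k=0),\qquad u^0(t,x)=\tfrac12\big(\psi(x+t)+\psi(x-t)\big)\quad(k=1).
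$$

**Lemma 3.** *The function $u$ is continuous in $(t,x)$, and $|u(t,x)|\lesssim\langle t\rangle^2N_0(\psi)$.*

*Proof.* The free wave is continuous and $|u^0|\le N_0(\psi)$. As $V\in L^2$, it follows that $\|Vu^0(t)\|_2\lesssim N_0(\psi)$. Since $V$ is bounded, Duhamel's formula holds for $L^2$ data:
$$
u(t)-u^0(t)=-\int_0^tS(t-\tau)Vu^0(\tau)\,d\tau .
$$
For $w\in H^1$ we have $\|w'\|_2^2\le\|\sqrt Aw\|_2^2+\|V\|_\infty\|w\|_2^2$. By the spectral theorem, $S(t):L^2\to H^1$ is therefore strongly continuous with norm $O(\langle t\rangle)$. So $u-u^0$ is continuous in $t$ with values in $H^1$, with norm $O(\langle t\rangle^2N_0(\psi))$. Finally, $H^1(\mathbb R)$ embeds in the bounded continuous functions. ∎

**Lemma 4.** *Let $\varepsilon=\delta/8$ and $t>0$. If $|x|\le\varepsilon t$ and $\operatorname{supp}\psi\subset[-\varepsilon t,\varepsilon t]$, then*
$$
u(t,x)=(-1)^k\int_{\mathbb R}\int_0^\delta e^{-st}s^{n-1}M(x,y,s)\psi(y)\,ds\,dy+O\big(e^{-\delta t/2}N_0(\psi)\big). \tag{9}
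$$

*Proof.* Define $G$ on the reflected half-strip by $G(x,y,\bar z)=\overline{G(x,y,z)}$. The upper and lower values agree on $[0,1]$ and differ by $2i\operatorname{Im}G$ on the cut $[-\delta,0)$. Since $V$ is real, $G$ is still the resolvent kernel for $\operatorname{Re}z>0$. Put
$$
G_0=\frac{e^{-z|x-y|}}{2z},\qquad F(z)=z^k\int G\psi\,dy,\qquad F_0(z)=z^k\int G_0\psi\,dy .
$$
By the spectral theorem, $F$ and $F_0$ are the Laplace transforms of $u(\cdot,x)$ and $u^0(\cdot,x)$ when $\operatorname{Re}z>0$. This holds for every $x$, because both sides are continuous in $x$ (Lemma 3).

*Decay in $z$.* Let $-\delta\le\operatorname{Re}z\le1$, $|z|\ge\delta$ and $|y|\le\varepsilon t$. By (7) and (8), $1/W=1/(2z)+O(|z|^{-2})$ in the upper half of this region. Also,
$$\langle x\rangle\langle y\rangle e^{|x|+|y|}\le e^{4\varepsilon t}=e^{\delta t/2}.$$
Insert $f_\pm=e^{\mp zx}+g_\pm$ into $G$ and use Lemma 1(b), reflecting for the lower half. With $D=G-G_0$, this gives
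$$
|z|^2|D|+|z||\partial_yD|+|z||G|\lesssim e^{\delta t/2}.
$$
Consequently
$$
|F(z)-F_0(z)|\lesssim|z|^{-2}e^{\delta t/2}N_0(\psi). \tag{10}
$$
For $k=0$ this is immediate. For $k=1$, the jumps of $\partial_yG$ and $\partial_yG_0$ cancel, so $z^2D=\partial_y^2D-V(y)G$. One integration by parts gives
$$
F-F_0=-z^{-1}\int\big(\partial_yD\,\psi'+VG\psi\big)dy,
$$
which proves (10).

*The contour.* Let $\gamma_T$ be the positively oriented boundary of the rectangle $-\delta\le\operatorname{Re}z\le1$, $|\operatorname{Im}z|\le T$. In each of the upper and lower halves of the rectangle, $F$ is holomorphic and is continuous up to the boundary. Applying Cauchy's theorem to both halves gives
$$
\frac1{2\pi i}\oint_{\gamma_T}e^{zt}F\,dz=-\frac1\pi\int_0^\delta e^{-st}(-s)^k\int\operatorname{Im}G(x,y,-s)\,\psi(y)\,dy\,ds=:I .
$$
This is the main term in (9).

The function $e^{zt}F_0$ is holomorphic except possibly at $0$. Its residue there is $\frac12\int\psi$ if $k=0$, and $0$ if $k=1$. In both cases the residue equals $u^0(t,x)$, since $\operatorname{supp}\psi\subset(x-t,x+t)$. Hence
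$$
\frac1{2\pi i}\oint_{\gamma_T}e^{zt}(F-F_0)\,dz=I-u^0(t,x).
$$
Let $T\to\infty$ and use (10). The horizontal sides contribute nothing in the limit. The right side of the rectangle gives $u(t,x)-u^0(t,x)$, by Laplace inversion with an absolutely convergent integral. On the left side $|e^{zt}|=e^{-\delta t}$, so it contributes $O(e^{-\delta t/2}N_0(\psi))$. This proves (9). ∎

## 5. Proof of the theorem

Take $\psi=\psi_1$ if $k=0$, and $\psi=\psi_0$ if $k=1$. In both cases the coefficient in the theorem is
$$
\hat r(x)=(-1)^k\frac{\Gamma(n)}{\Gamma(m)}\int L(x,y)\psi(y)\,dy .
$$
Lemma 1(b) gives $|L(x,y)|\lesssim\langle x\rangle\langle y\rangle$, which proves the bound on $\hat r$. The remainder is $\langle t\rangle^nu-\hat r$, so the assertions about it follow once we show
$$
\langle t\rangle^n|u(t,x)|\lesssim\langle x\rangle^{n+2}N_{n+2}(\psi),\qquad t^nu(t,x)\to\hat r(x)\ \text{ locally uniformly}. \tag{11}
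$$

If $t\le1$ or $|x|>\varepsilon t$, then $\langle t\rangle\lesssim\langle x\rangle$, and Lemma 3 gives the bound in (11).

Now let $t\ge1$ and $|x|\le\varepsilon t$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and put $\chi_t(y)=\chi(y/(\varepsilon t))$. Split $u=u_{\rm near}+u_{\rm far}$ according to $\psi=\chi_t\psi+(1-\chi_t)\psi$. Note that $|\chi_t'|\lesssim1$.

**The far part.** By Lemma 3,
$$
t^n|u_{\rm far}(t,x)|\lesssim t^{n+2}N_0\big((1-\chi_t)\psi\big)\lesssim\int_{|y|\ge\varepsilon t/2}\langle y\rangle^{n+2}\big(|\psi|+k|\psi'|\big)dy .
$$
The last integral is at most $N_{n+2}(\psi)$ and tends to $0$.

**The near part.** Apply Lemma 4 and substitute $s=\rho/t$:
$$
t^nu_{\rm near}(t,x)=(-1)^k\int_{\mathbb R}\int_0^{\delta t}e^{-\rho}\rho^{n-1}M(x,y,\rho/t)\,\chi_t(y)\psi(y)\,d\rho\,dy+O\big(t^ne^{-\delta t/2}N_0(\psi)\big).
$$
On the support of $\chi_t$ we have $|x|+|y|\le t/2$. By Lemma 2, the integrand is therefore bounded by
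$$
C\langle x\rangle\, e^{-\rho/2}\rho^{n-1}\langle y\rangle|\psi(y)| .
$$
Hence $t^n|u_{\rm near}|\lesssim\langle x\rangle N_1(\psi)$. By Lemma 2 and dominated convergence, $t^nu_{\rm near}\to\hat r$ locally uniformly. This proves (11).

**Genericity.** We first show that $\varphi_\pm>0$. Suppose $f_+(x_0,z)=0$ for some $z>0$. Then $w=f_+\mathbf 1_{(x_0,\infty)}$ lies in $H^1$ and
$$\int(w'^2+Vw^2)=-z^2\int w^2<0,$$
contradicting $A\ge0$. So $f_+(\cdot,z)>0$ for $z>0$, and $\varphi_+\ge0$ by continuity. A zero of $\varphi_+$ would then be a double zero, which is impossible for a nonzero solution. The same argument applies to $\varphi_-$.

The functions $\varphi_\pm$ are also linearly independent. So if $(c_+,c_-)\neq(0,0)$, then $L(x,\cdot)\not\equiv0$ for every $x$. Thus $\psi\mapsto\hat r(x)$ is a nonzero linear functional, continuous in the norm $N_{n+2}$. Its kernel is a closed hyperplane, whose complement is open and dense. ∎

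## 6. Remarks

**1. The constants must depend on $V$.** We have $R_1(x,0)=-\hat r_1(x)$, so a bound on $R_1$ with constant $1$ would force $|L(0,0)|\le1$. For smooth positive $V$ satisfying (H1), (H2) holds and $L(0,0)\ne0$. Replacing $V$ by $\lambda^{-2}V(x/\lambda)$ preserves the hypotheses and multiplies $L(0,0)$ by $\lambda^m$.

**2. Sums of powers.** Suppose that near each end $V$ is a finite sum of inverse powers with leading term $c_\pm|x|^{-m}$. Take $v$ to be that sum. Then (2) still holds, and the error in Lemma 1(c) becomes $o(s^{m-1})$, which is all that Lemma 2 uses. So the theorem also holds for these potentials, which are discussed in [1, §7.1]. The nonanalytic perturbations sketched in [1, §7.2] lie outside the main theorem of [1] and are not treated here.
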